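\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{The BES {\boldmath $f_0(1810)$}: size and dwell time limits on a
glueball assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two inequalities that test the glueball assignment of the
$f_0(1810)$, seen in $J/\psi\to\gamma\omega\phi$. The first bounds the
Coulomb gauge width for $G\to q\bar q q\bar q$, including Pauli exchange, by
a closed form constant times the mean square gluon separation. It holds for
every two-gluon wavefunction and is close to optimal. With the parameters
behind the earlier 100 MeV estimate, the constant is 184 MeV/fm$^2$. This
allows only about 50 MeV for a glueball of the size indicated by the lattice.
The second inequality is sharp and valid to all orders in the final state
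interactions. It states that the $\omega\phi$ branching fraction cannot exceed
the norm of the quark rearrangement potential times the time spent as an
overlapping meson pair. For quark model strengths and the fitted yields, this
time is at least 40\% of the resonance lifetime. Both results disfavor a
nearly pure glueball decaying by these mechanisms.
\end{abstract}
\maketitle

\section{Introduction}

The scalar enhancement found by BES at the $\omega\phi$ threshold
\cite{bes} has been confirmed by BESIII \cite{bes3}, but its structure remains
unsettled. Bicudo, Cotanch, Llanes-Estrada and Robertson (BCLR) \cite{bclr}
proposed that it is the lightest glueball. Their Coulomb gauge calculation
gave a total width near 100 MeV, as observed, and they attributed the unusual
final state to rescattering, $G\to K\bar K\to\omega\phi$.

That width is a Monte Carlo result for particular wavefunctions, and the
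rescattering estimate uses particular form factors with no elastic
meson-meson forces. The later calculations known to us also evaluate specific
models. They leave open whether another wavefunction, or stronger final state
interactions, would change the conclusion.

In this paper we answer both questions with inequalities. We show that the
BCLR decay mechanism gives a width no larger than a known multiple of the
squared glueball size, whatever the wavefunction, Eq.~(\ref{main}). We then
show that an $\omega\phi$ signal produced by rescattering requires a minimum
time to be spent as a meson pair, whatever the other interactions,
Eq.~(\ref{dwell}). Both statements are exact for the Hamiltonian models
specified below. They are not theorems about full QCD, and their numerical
application needs inputs that we identify separately.

\section{Phenomenological considerations}

\subsection{Data near the $\omega\phi$ threshold}

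The BESIII resonance parameters and product branching fraction are \cite{bes3}
\begin{align*}
M&=1795\pm7\,^{+13}_{-5}\pm19\ {\rm MeV},\\
\Gamma&=95\pm10\,^{+21}_{-34}\pm75\ {\rm MeV},\\
B&=(2.00\pm0.08\,^{+0.45}_{-1.00}\pm1.30)\times10^{-4},
\end{align*}
with statistical, systematic and model errors. The $K_SK_S$ spectrum has a
scalar peak with mass 1765 MeV and width 146 MeV \cite{besKK}. Its yield
corresponds to $8.0\times10^{-4}$ for all $K\bar K$ charge states.

The coupled channel fit of Sarantsev {\it et al.}\ \cite{sarantsev} assigns
the $\omega\phi$ signal to a pole with mass $1765(15)$ MeV and width
$\Gamma_R=180(20)$ MeV. Its total yield is $181(26)\times10^{-5}$, of which
$22(4)\times10^{-5}$ is $\omega\phi$. A Breit-Wigner curve with these
parameters has 38\% of its area above the 1802 MeV threshold. Applying this
fraction to the other channels, we estimate the $\omega\phi$ share of the
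decays above threshold to be
\be\label{share}
\bar{\cal B}\simeq\frac{22}{22+0.38\times159}\simeq0.27\ .
\ee
The fit errors amount to roughly 20\% of this value. The estimate neglects
neighboring resonances and the larger BESIII model error.

\subsection{Glueball size and production}

Abbott {\it et al.}\ \cite{abbott} obtain a scalar glueball mass radius of
$0.263(31)$ fm in Yang-Mills theory at one lattice spacing. If two pointlike
gluons at $\pm{\bf r}/2$ carry the energy, their rms separation is
\be\label{size}
\la r^2\ra^{1/2}\simeq0.53(6)\ {\rm fm}\ .
\ee
This conversion is a constituent model assumption, so we will also give the
width bound for arbitrary size.

From the radiative production rate, Gui {\it et al.}\ \cite{gui} estimate that
the scalar in this mass region is more than 30\% glueball. They single out its
large $\omega\phi$ rate as unexplained. We will use that rate to limit the
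glueball content from above.

\section{Glueball decay widths}

\subsection{Earlier estimates}

A quenched lattice calculation gave $108(29)$ MeV for decays to two
pseudoscalars \cite{svw}, while decay through intermediate scalar mesons can
give more than 250 MeV in total \cite{bp}. Holographic \cite{bpr} and sum rule
\cite{tan} predictions are also available. A connection between width and size
has been noted for string breaking \cite{abreu} and for an oscillator
wavefunction \cite{cao}.

Two works are closest to ours. In both, each constituent gluon converts to a
quark pair. BCLR integrated the inclusive rate numerically in five dimensions
and found 50 to 100 MeV with a flavor independent vertex, depending on the
wavefunction and cutoff. Qian and Huang \cite{qian} recently summed a set of
two-meson channels using oscillator wavefunctions, and found
$(172\mbox{--}336)\,\alpha_s^2$ MeV for three glueball sizes. Neither work
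bounds the effect of changing the wavefunction. We adopt the BCLR treatment of
the intermediate state. Reference \cite{qian} instead imposes an energy delta
function at a gluon vertex, and our width bound does not cover that
prescription.

\subsection{Width bound for an arbitrary wavefunction}

The general color singlet state of two transverse gluons at rest is
\be\label{state}
|G\ra=\frac14\int\!\frac{d^3k}{(2\pi)^3}\,\psi_{ij}({\bf k})\,
a^{a\dagger}_i({\bf k})\,a^{a\dagger}_j(-{\bf k})|\Omega\ra\ ,
\ee
where $\psi_{ij}({\bf k})=\psi_{ji}(-{\bf k})$ and
$k_i\psi_{ij}=\psi_{ij}k_j=0$. Brackets will denote averages over the
normalized density $|\psi|^2=\sum_{ij}|\psi_{ij}|^2$. The mean square
separation is that of the Fourier transform of $\psi_{ij}$,
\be\label{r2}
\la r^2\ra=\int\!\frac{d^3k}{(2\pi)^3}\sum_{ij}|\nabla_{\bf k}\psi_{ij}|^2\ .
\ee

Three assumptions define the decay model.
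\begin{enumerate}
\item The amplitude is of second order in the transverse quark-gluon
interaction. Each gluon, of energy $\omega_k$, converts to a $u$, $d$ or $s$
pair with coupling $\alpha_s(k)$.
\item The inclusive width is the sum over free final quarks with masses $m_f$.
\item The intermediate hybrid propagator is a spin and color independent
function of the constituent momenta, with modulus at most $1/\Delta$.
\end{enumerate}
BCLR use the constant $1/\Delta$, where $\Delta$ is the gap between the
glueball mass $M$ and the lightest scalar hybrid. We now state the results,
which are derived in Appendix \ref{appA}.

Let $\Gamma_{ff'}$ be the direct rate for the ordered flavor pair $(f,f')$.
Including exchange of identical quarks,
\be\label{pauli}
\Gamma=\sum_{f,f'}\Gamma_{ff'}+\frac13\sum_f\theta_f\Gamma_{ff}\ ,
\qquad|\theta_f|\le1\ .
\ee
The quark spin sums and angular integrals can be done exactly, giving
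\begin{multline}\label{direct}
\Gamma_{ff'}\le\Big\la\frac{\alpha_s^2(k)}{18\pi\Delta^2\omega_k^2}
\int_0^M\!dE\,\rho_f(E^2-k^2)\\
\times\rho_{f'}\big((M-E)^2-k^2\big)\Big\ra\ ,
\end{multline}
with equality for the constant propagator. Here
\be
\rho_f(s)=(s+2m_f^2)\sqrt{1-4m_f^2/s}
\ee
for $s>4m_f^2$, and $\rho_f=0$ otherwise.

For equal masses and the constant propagator, the direct light-light,
light-strange and strange-strange rates are in the ratio $4:4:1$. BCLR use
$3:2:1$, which doubles each equal flavor term. Equation (\ref{pauli}) shows
that exchange can multiply such a term only by a factor between $2/3$ and
$4/3$.

Quark masses only reduce $\rho_f$, and the massless integral is elementary.
It follows that $\Gamma\le\la K\ra$, where
\be\label{kernel}
K(k)=\frac{\alpha_s^2(k)M^5}{54\pi\Delta^2\omega_k^2}\,j(2k/M)\ ,
\ee
with $j(x)=1-5x^2+5x^3-x^5$ for $x\le1$ and $j=0$ beyond.

Only gluons with $k<M/2$ can decay. A compact state has little probability at
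such momenta, and transversality reduces it further through a centrifugal
barrier that is present even for $J=0$. Quantitatively, for every $\psi_{ij}$,
of any spin and parity,
\be\label{general}
\Gamma\le\la r^2\ra\left[\frac1{18}\int_0^{M/2}\!dk\,k^3K^2(k)\right]^{1/2}.
\ee
If $\alpha_s(k)\le\alpha_0$ and $\omega_k^2\ge m_g^2+k^2$, this yields our
main result,
\be\label{main}
\Gamma\le c\,\frac{\alpha_0^2M^5}{\Delta^2}
\left(\frac{M}{m_g}\right)^{3/2}\la r^2\ra\ ,
\ee
where
\[
c=\frac1{54\pi}\left(\frac{307\sqrt3}{768\times18018}\right)^{1/2}
\simeq3.654\times10^{-5}\ .
\]

The BCLR parameters are $m_g=0.65$ GeV, $\Delta=0.3$ GeV and a running
coupling that never exceeds $\alpha_0=0.45$. For $M\le1.8$ GeV we then have
\be\label{number}
\Gamma\le184\ {\rm MeV}\times\frac{\la r^2\ra}{{\rm fm}^2}\ .
\ee
Taking $M=1812$ MeV raises this by 4\%. The direct terms account for $9/10$ of
the bound. Appendix \ref{appA} gives a scalar wavefunction, with rms
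separation 0.61 fm, that reaches 92\% of this direct part for massless quarks
and fixed coupling.

For the size in Eq.~(\ref{size}), the limit is 51 MeV, or 64 MeV at the upper
end of the error. Conversely, widths of 100, 146 and 180 MeV require rms
separations of at least 0.73, 0.89 and 0.98 fm. Thus, with these parameters,
no wavefunction of the lattice size reproduces the 100 MeV estimate or the
widths in Refs.~\cite{besKK,sarantsev}. To reach 146 MeV one must increase
$\alpha_0/\Delta$ by a factor of at least about 1.7. The width extracted from
$\omega\phi$ alone is too uncertain to conflict with the bound.

\subsection{Rescattering bound to all orders}

BCLR find $\Gamma_{\omega\phi}/\Gamma_{K\bar K}=0.006$, while the central
BESIII yields give $0.25$. We now ask how far additional channels and elastic
forces can close this gap.

Consider any Hamiltonian $H$ for the scalar sector, with any number of
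glueball, quarkonium and meson channels. Treat $\omega$ and $\phi$ as stable,
and let $\Pi$ project on the $\omega\phi$ channel. The transition potential
into that channel is $W=\Pi H(1-\Pi)$, with operator norm $v$. We express the
rescattering hypothesis by two conditions.
\begin{enumerate}
\item The radiative decay does not create $\omega\phi$ directly.
\item $W$ connects only overlapping meson pairs. That is, $W=QWQ$, where the
projector $Q$ on such states commutes with $\Pi$ and $Q|G\ra=0$.
\end{enumerate}

Let ${\cal B}(E)$ be the fraction of decays at invariant mass $E$ that end in
$\omega\phi$. Let $\tau(E)$ be the dwell time in the subspace $Q$, defined in
the usual way as stored probability divided by total outgoing flux
\cite{smith}. Appendix \ref{appB} shows that
\be\label{dwell}
{\cal B}(E)\le v\,\tau(E)\ ,
\ee
and that equality is possible. No other part of $H$ enters.

The BCLR potential is separable,
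$W=|\varphi\ra\sum_cv_c\la\varphi_c|$, with $|v_c|=69$ MeV for $K\bar K$ and
100 MeV for $K^*\bar K^*$. Including both gives
$v=(\sum_c|v_c|^2)^{1/2}=121$ MeV. If, as in their model, the $\omega\phi$
pair propagates freely and $\varphi(q)\propto e^{-d^2q^2/2}$, then also
\be\label{free}
{\cal B}(E)\le4\sqrt{2\pi/e}\;\mu d^2v^2\,\tau(E)\ .
\ee
Their values are $1/d=804$ MeV and a reduced mass $\mu=443$ MeV.

Both inequalities hold at each energy, so they can be averaged over the events
above threshold. Table \ref{tab} lists the resulting lower limits on
$X=\Gamma_R\bar\tau$, the mean dwell time in units of the resonance lifetime.

\begin{table}[b]
\begin{tabular}{|c|c|cc|}
\hline
Source channels & $v$ (MeV) & Eq.~(\ref{dwell}) & Eq.~(\ref{free})\\
\hline
$K\bar K$ & 69 & 0.70 & 2.4\\
$K\bar K$ and $K^*\bar K^*$ & 121 & 0.40 & 0.79\\
\hline
\end{tabular}
\caption{\label{tab}Lower limits on $X$ for $\bar{\cal B}=0.27$ and
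$\Gamma_R=180$ MeV. Equation (\ref{dwell}) allows any elastic $\omega\phi$
interaction and Eq.~(\ref{free}) assumes none. All entries are proportional
to $\bar{\cal B}\,\Gamma_R$.}
\end{table}

In the $K\bar K$ mechanism favored by BCLR, the kaons would have to overlap
for 2.7 fm/$c$, more than twice the resonance lifetime. Even with both source
channels and arbitrary elastic forces, the meson pair must be present for 40\%
of the lifetime.

For a narrow isolated resonance, $X$ is the meson pair probability, and the
glueball probability obeys $Z\le1-X$. This reading is only approximate for a
state as wide as the present one. It gives $Z\lesssim0.6$ for $v=121$ MeV,
complementing the production estimate $Z\gtrsim0.3$ \cite{gui}. A 90\% pure
glueball would need $v\gtrsim480$ MeV, four times the quark model value.

\section{Other {\boldmath $\lowercase{f}_0(1810)$} scenarios}

\subsection{Mixing with quarkonium}

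Equation (\ref{main}) does not limit $gg\to q\bar q$ transitions. A one flavor
lattice study finds a glueball-$s\bar s$ mixing energy of $231(14)$ MeV
\cite{gui}, so these are a plausible source of the missing width. Mixing does
not, however, evade Eq.~(\ref{dwell}). As long as the OZI rule forbids a
direct $q\bar q\to\omega\phi$ coupling, quarkonia belong to the part of $H$
that we left arbitrary.

\subsection{Molecular and four quark states}

Meson loops are known to generate an $\omega\phi$ threshold enhancement
\cite{zhao}, and a dynamically generated $K^*\bar K^*$ state can account for
the observed peak \cite{torres}. Those calculations show that a large meson
pair component is sufficient. Equation (\ref{dwell}) supplies a converse: for
given $v$, a minimum component is necessary. A tetraquark or hybrid that
couples directly to $\omega\phi$ can be included in $Q$, with $v$ increased
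accordingly. The inequality then bounds the dwell time in all these
nonglueball states together. It does not apply if the glueball or the
production vertex couples directly to $\omega\phi$.

\section{Summary and conclusions}

We have replaced the two estimates supporting the glueball assignment of the
$f_0(1810)$ with inequalities. The four quark width is bounded by the squared
glueball size for every wavefunction. The $\omega\phi$ fraction is bounded by
the meson pair dwell time for all final state interactions. With the BCLR
parameters, a glueball of the lattice size obtains at most about one third of
the fitted resonance width from two-gluon conversion, and the fitted
$\omega\phi$ yield requires a large meson pair component.

These results leave room for a substantial glueball admixture, and they do not
exclude glueball dominance with much stronger couplings. The most useful new
inputs would be an $\omega\phi$ yield with a smaller model error, the Coulomb
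gauge gluon separation, and a lattice determination of the
$K^*\bar K^*\to\omega\phi$ transition.

\appendix
\section{Derivation of the width bound}
\label{appA}

\subsection{Color and exchange}

The interaction is
$g\int d^3x\,\Psi^\dagger T^a\boldsymbol\alpha\cdot{\bf A}^a\Psi$. One vertex
replaces $a_i^{a\dagger}({\bf k})$ by a quark pair $B_1^\dagger D_2^\dagger$
with ${\bf q}_1+{\bf q}_2={\bf k}$. The amplitude is
$gT^a_{c_1c_2}J_i(12)/\sqrt{2\omega_k}$, where
$J_i(12)=U_1^\dagger\alpha_iV_2$ and the spinors have unit norm. Acting twice
on Eq.~(\ref{state}) produces
\[
\frac1{\sqrt2}\sum A(12;34)\,
B_1^\dagger D_2^\dagger B_3^\dagger D_4^\dagger|\Omega\ra\ ,
\]
where the sum includes momentum integrals and
\begin{multline}
A(12;34)=\frac{T^a_{c_1c_2}T^a_{c_3c_4}}{\sqrt8}\,
\delta_{f_1f_2}\delta_{f_3f_4}\\
\times\frac{g^2}{2\omega_k}\,{\cal G}\,\psi_{ij}({\bf k})J_i(12)J_j(34)\ .
\end{multline}
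Here ${\cal G}$ is the sum of the propagators for the two time orderings, so
$|{\cal G}|\le2/\Delta$.

Since $A(12;34)=A(34;12)$, the four fermion contractions are equal in pairs,
and the golden rule gives
\begin{multline}
\Gamma=2\pi\sum\delta\Big(M-\sum_nE_n\Big)A^*(12;34)\\
\times\big[A(12;34)-A(14;32)\big]\ .
\end{multline}
The direct and exchange color sums are, respectively,
\begin{align*}
\tfrac18\,{\rm Tr}(T^aT^b)\,{\rm Tr}(T^aT^b)&=\tfrac14\ ,\\
\tfrac18\,{\rm Tr}(T^aT^bT^aT^b)&=-\tfrac1{12}\ .
\end{align*}
The exchange term requires all four flavors to be equal. In that case the
interchange $2\leftrightarrow4$ preserves the phase space measure. By the
Cauchy-Schwarz inequality, the remaining spin and momentum overlap is no larger
in modulus than the direct one. This proves Eq.~(\ref{pauli}).

\subsection{Phase space}

In the direct term we bound $|{\cal G}|^2$ by $4/\Delta^2$ and introduce the
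energy $E$ of the first pair. The two pairs then factorize, as in double
Dalitz decay \cite{kroll}. For a pair with momentum $p=(E,{\bf k})$ and
$s=p^2$, current conservation implies
\begin{multline}
\int\!d\Phi_2\,{\rm Tr}\big[(\gamma\!\cdot\!q_1+m_f)\gamma^\mu
(\gamma\!\cdot\!q_2-m_f)\gamma^\nu\big]\\
=\Big(\frac{p^\mu p^\nu}{s}-g^{\mu\nu}\Big)\frac{\rho_f(s)}{6\pi}\ .
\end{multline}
To fix the coefficient, contract with $g_{\mu\nu}$. The trace becomes
$-4(s+2m_f^2)$, and $\int d\Phi_2=(1-4m_f^2/s)^{1/2}/8\pi$.

The spatial components on the left equal
\[
\int\!\frac{d^3q_1}{(2\pi)^3}\,2\pi\delta(E-E_1-E_2)
\sum_{\rm spins}J_iJ_l^*\ .
\]
The $k_ik_l$ term on the right vanishes against $\psi$. Only $|\psi|^2$
survives, and
\[
\Gamma_{ff'}\le\Big\la\frac14\,\frac{g^4}{4\omega_k^2}\,\frac4{\Delta^2}
\int\frac{dE}{2\pi}\,\frac{\rho_f\,\rho_{f'}}{(6\pi)^2}\Big\ra\ .
\]
With $g^2=4\pi\alpha_s$ this is Eq.~(\ref{direct}).

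For $t=m_f^2/s$, the derivative of $(1+2t)\sqrt{1-4t}$ is
$-12t/\sqrt{1-4t}\le0$. Hence $\rho_f(s)\le s$ for $s\ge0$. Setting
$E=M/2+\xi$ and $k_\pm=M/2\pm k$, the massless energy integral is
\begin{align}
\int_{-k_-}^{k_-}\!d\xi\,(k_-^2-\xi^2)(k_+^2-\xi^2)
&=\frac4{15}k_-^3(5k_+^2-k_-^2)\nonumber\\
&=\frac{M^5}{30}\,j(2k/M)\ .
\end{align}
Equation (\ref{pauli}) contains nine direct terms, and exchange terms of total
weight at most one. Multiplying by ten gives $\Gamma\le\la K\ra$.

\subsection{Transversality and size}

Let ${\bf e}_1,{\bf e}_2$ be orthonormal vectors perpendicular to ${\bf k}$,
and write $\partial_n={\bf e}_n\cdot\nabla_{\bf k}$. Differentiating the two
transversality conditions gives
\[
\hat k_i\,\partial_n\psi_{ij}=-\frac{e_{ni}\psi_{ij}}{k}\ ,\qquad
(\partial_n\psi_{ij})\,\hat k_j=-\frac{\psi_{ij}e_{nj}}{k}\ .
\]
These are the longitudinal-transverse and transverse-longitudinal blocks of the
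matrix $\partial_n\psi$. They are mutually orthogonal, and each has squared
norm $|\psi|^2/k^2$ after summing over $n$. Therefore
\be\label{barrier}
|\nabla_{\bf k}\psi|^2\ge\Big|\frac{\partial\psi}{\partial k}\Big|^2
+\frac{2|\psi|^2}{k^2}\ .
\ee
The last term is the centrifugal barrier familiar from the two-gluon helicity
basis \cite{mathieu}.

Define $h\ge0$ by $h^2(k)=(2\pi)^{-3}\int d\Omega\,|\psi|^2$. Cauchy-Schwarz
gives $h'^2\le(2\pi)^{-3}\int d\Omega\,|\partial\psi/\partial k|^2$. Put
$k=e^y$ in any fixed unit, and $w(y)=k^{1/2}h(k)$. Then
\begin{align}
\la r^2\ra&\ge\int\!dk\,(k^2h'^2+2h^2)\nonumber\\
&=\int\!dy\,\big[(w'-w/2)^2+2w^2\big]=I_1+\tfrac94I_0\ ,
\end{align}
where $I_1=\int w'^2dy$ and $I_0=\int w^2dy$. The cross term integrates to zero
because finite $\la r^2\ra$ makes both $w$ and $w'$ square integrable.

For such functions on the line, the Sz.-Nagy inequality \cite{nagy} states that
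$\int w^4dy\le(I_1I_0^3/3)^{1/2}$. The arithmetic-geometric mean inequality
gives $I_1(3I_0/4)^3\le(\la r^2\ra/4)^4$. Together they imply
\be\label{quartic}
\int\!dy\,w^4\le\frac{\la r^2\ra^2}{18}\ .
\ee
Finally,
\[
\la K\ra=\int\!dy\,k^2Kw^2\le
\Big[\int\!dk\,k^3K^2\Big]^{1/2}\Big[\int\!dy\,w^4\Big]^{1/2},
\]
which proves Eq.~(\ref{general}). These last steps are the argument of Glaser,
Martin, Grosse and Thirring \cite{ggmt} for the absence of $P$-wave bound
states, applied here in momentum space.

To obtain a closed form, apply the arithmetic-geometric mean inequality to
$k^2$ and three copies of $m_g^2/3$. This gives
$\omega_k^4\ge16m_g^3k/(3\sqrt3)$, so
\[
\frac1{18}\int\!dk\,\frac{k^3j^2}{\omega_k^4}\le
\frac{\sqrt3}{768}\,\frac{M^3}{m_g^3}\int_0^1\!dx\,x^2j^2(x)\ .
\]
Expanding $j^2$, the remaining integral is
\[
\tfrac13-2+\tfrac53+\tfrac{25}7-\tfrac{13}2+\tfrac{25}9+1
-\tfrac{10}{11}+\tfrac1{13}=\tfrac{307}{18018}\ ,
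\]
and Eq.~(\ref{main}) follows.

\subsection{Near saturation}

Take the scalar state
\[
\psi_{ij}\propto(\delta_{ij}-\hat k_i\hat k_j)\,\frac{u(x)}{x}\ ,\qquad
u=\frac{x^2}{x_0^3+x^3}\ ,
\]
with $x=2k/M$. It saturates Eqs.~(\ref{barrier}) and (\ref{quartic}), and
\[
\int_0^\infty\!u^2dx=\frac{4\pi}{9\sqrt3\,x_0}\ ,\quad
\int_0^\infty\!\Big(u'^2+\frac{2u^2}{x^2}\Big)dx=\frac1{x_0^3}\ .
\]
For $x_0=0.4$ and $M=1.8$ GeV, the rms separation is 0.61 fm.

Let $\omega_k^2=m_g^2+k^2$ with $m_g=0.65$ GeV. At $x=0.1,\dots,0.9$ the
function $u^2j\,m_g^2/\omega_k^2$ takes the values 0.022, 0.241, 0.569, 0.610,
0.407, 0.198, 0.072, 0.018 and 0.002. Simpson's rule gives 0.214 for its
integral, so
\[
\frac{4m_g^2\,\la j/\omega_k^2\ra}{M^2\la r^2\ra}\simeq0.214\,x_0^3=0.0137\ .
\]
The closed form bound on this ratio is 0.0149. For massless quarks, fixed
coupling and the constant propagator, the direct width therefore reaches 92\%
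of its bound. This quadrature is not used in proving the bound.

\section{Coupled channels and the dwell time}
\label{appB}

\subsection{General interactions}

Let $|s\ra$ be the state created in the radiative decay, with $\Pi|s\ra=0$.
For $z=E+i\epsilon$ define $\chi=(z-H)^{-1}|s\ra$. The total and $\omega\phi$
mass spectra are the $\epsilon\to0^+$ limits of
\be
S(E)=\frac\epsilon\pi\|\chi\|^2\ ,\qquad
S_{\omega\phi}(E)=\frac\epsilon\pi\|\Pi\chi\|^2\ .
\ee
The first tends to $\la s|\delta(E-H)|s\ra$. By Plancherel's theorem, the
energy integral of the second is
$2\epsilon\int_0^\infty dt\,e^{-2\epsilon t}\|\Pi e^{-iHt}s\|^2$, which tends
to the late time $\omega\phi$ probability. The total flux is $2\pi S$, so
\be
{\cal B}=\frac{S_{\omega\phi}}{S}\ ,\qquad
\tau=\frac{\|Q\chi\|^2}{2\pi S}\ .
\ee

Write $H_{\omega\phi}=\Pi H\Pi$, which includes any elastic $\omega\phi$ force.
Applying $\Pi$ to $(z-H)\chi=|s\ra$ gives the exact relation
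\be\label{proj}
(z-H_{\omega\phi})\Pi\chi=W\chi\ .
\ee
Take the inner product with $\Pi\chi$ and keep the imaginary part. The
self-adjoint $H_{\omega\phi}$ drops out. Using $W=Q\Pi W(1-\Pi)Q$,
\begin{align}
\epsilon\|\Pi\chi\|^2&={\rm Im}\la\Pi\chi|W\chi\ra\nonumber\\
&\le v\,\|\Pi Q\chi\|\,\|(1-\Pi)Q\chi\|\nonumber\\
&\le\frac v2\,\|Q\chi\|^2\ .
\end{align}
Dividing by $\pi S$ proves Eq.~(\ref{dwell}) for every $\epsilon>0$, and hence
in the limit.

For a narrow resonance with normalized interior state $|R\ra$, one has
$Q\chi\simeq Q|R\ra\la R|s\ra/(E-M+i\Gamma_R/2)$. The spectrum $S$ is a
Breit-Wigner curve of area $|\la R|s\ra|^2$. Then
$\Gamma_R\tau\simeq\la R|Q|R\ra$, which is the interpretation of $X$ used in
the text.

\subsection{Separable rearrangement}

Let $W=|\varphi\ra\sum_cv_c\la\varphi_c|$ with orthonormal states. Solving
Eq.~(\ref{proj}) for $\Pi\chi$ gives
\be\label{sep}
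S_{\omega\phi}=\frac{b(E)}\pi\Big|\sum_cv_c\la\varphi_c|\chi\ra\Big|^2
\le\frac{b(E)v^2}{\pi}\|Q\chi\|^2\ ,
\ee
where $b(E)=\pi\la\varphi|\delta(E-H_{\omega\phi})|\varphi\ra$. Thus
${\cal B}\le2bv^2\tau$, an estimate of the kind used in Kato's theory of smooth
perturbations \cite{kato}. For a free pair with relative momentum $p$ and the
Gaussian form factor,
\[
b=4\sqrt\pi\,\mu d^3p\,e^{-d^2p^2}\le2\sqrt{2\pi/e}\;\mu d^2\ ,
\]
which proves Eq.~(\ref{free}).

To see that Eq.~(\ref{dwell}) is sharp, take one source channel with $v_1=v$,
and let $Q$ project on $\varphi$ and $\varphi_1$. Choose the elastic interaction
so that
\[
\la\varphi|(E+i0-H_{\omega\phi})^{-1}|\varphi\ra=-i/v\ ,
\]
as for an $\omega\phi$ resonance at $E$ of width $2v$. Then $b=1/v$, and
Eq.~(\ref{proj}) gives $\la\varphi|\chi\ra=-i\la\varphi_1|\chi\ra$. The
equality in Eq.~(\ref{sep}) becomes $S_{\omega\phi}=v\|Q\chi\|^2/2\pi$, that
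is, ${\cal B}=v\tau$.

\end{document}
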